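\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,bm}
\usepackage[noadjust]{cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{dfn}{Definition}

\newcommand{\snr}{\mathsf{snr}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\X}{\bm{X}}
\newcommand{\Y}{\bm{Y}}
\newcommand{\Z}{\bm{Z}}
\newcommand{\N}{\bm{N}}
\newcommand{\W}{\bm{W}}
\newcommand{\bU}{\bm{U}}
\newcommand{\bV}{\bm{V}}

\begin{document}

\title{MMSE of ``Bad'' Codes: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bustin and Shamai determined the largest rate of reliable communication over the Gaussian channel when the minimum mean-square error (MMSE) of the codeword is limited at a lower signal-to-noise ratio (SNR). Their converse rests on the I-MMSE relationship and the single crossing point property. We give a converse of a few lines that uses neither, and that contains no derivative or integral with respect to the SNR. It applies the Gaussian maximum entropy bound twice: to the codeword, and to the estimation error of the weaker receiver. Achievability by superposition coding is proved directly, by exhibiting one estimator. The same method yields the MMSE curve of every optimal code, the result for several constraints, and the finite length bound.
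\end{abstract}

\section{Introduction}

\IEEEPARstart{C}{odes} that approach the capacity of the Gaussian channel are hard to estimate. Below the SNR for which such a code is designed, its MMSE is asymptotically that of a white Gaussian input \cite{Peleg,Merhav}. In a network this is a drawback, since an unintended receiver may wish to estimate the codeword and subtract it. A code of smaller rate, a so-called ``bad'' code, can leave less residual interference, and it is natural to ask how much rate this costs.

Bustin and Shamai \cite[Theorem 3]{BS} found the exact trade-off, and showed that Gaussian superposition codes \cite{Cover} attain it. Their converse writes an increment of mutual information as an integral of the MMSE, using the I-MMSE relationship of Guo, Shamai and Verd\'u \cite{GSV}. The integrand is then controlled by the single crossing point property, due to Guo \emph{et al.} \cite{GWSV} for scalars and to Bustin \emph{et al.} \cite{BPPS} for vectors. Their achievability argument uses the whole MMSE curve of a superposition code, first computed by Merhav, Guo and Shamai \cite{Merhav}.

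Subsequent work retained this framework; see the survey \cite{Survey}. Dytso \emph{et al.} refined the converse for finite length in \cite{Disturbance}. In \cite{MMPE} they gave a short estimation-theoretic proof of the single crossing bound, based on splitting the channel output into two observations. The simplest earlier converse that we know of combines that proof with the I-MMSE relationship.

In this note we show that the split alone suffices. The stronger receiver may be regarded as holding the output of the weaker one, together with a second observation. After the weaker receiver's estimate is subtracted, the second observation is the output of a Gaussian channel whose input power \emph{is} the constrained MMSE. The MMSE constraint thus becomes an ordinary power constraint. The split itself is the incremental channel of \cite{GSV}. What we add is the remark that a single increment of finite size already gives the sharp bound.

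We consider the channel
\begin{equation}
\Y(\gamma)=\sqrt{\gamma}\,\X+\N,\qquad \gamma\ge0,
\end{equation}
where $\X\in\mathbb{R}^n$ has finite second moment and $\N\sim\Nor(0,\Id)$ is independent of $\X$. Logarithms are natural, and
\begin{align}
I_n(\gamma)&=\tfrac1n I(\X;\Y(\gamma)),\\
m_n(\gamma)&=\tfrac1n\E\bigl\|\X-\E[\X\mid\Y(\gamma)]\bigr\|^2 .
\end{align}

Section \ref{sec:prelim} contains the definitions and two lemmas, and Section \ref{sec:problem} states the problem. The main theorem is proved in Section \ref{sec:single}. Sections \ref{sec:multi} and \ref{sec:finite} treat several constraints and finite length, and Section \ref{sec:conclusions} compares the proof with the earlier ones. From information theory we assume only the chain rule, data processing, the fact that conditioning reduces entropy, Fano's inequality and the Gaussian maximum entropy bound \cite{CT}.

\section{Preliminary Definitions and Results}\label{sec:prelim}

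\subsection{Code Sequences}

\begin{dfn}
A code of length $n$ is a finite set $\mathcal{C}_n\subset\mathbb{R}^n$ with $\|\bm{x}\|^2\le n$ for every $\bm{x}\in\mathcal{C}_n$. Its rate is $R_n=\frac1n\log|\mathcal{C}_n|$, and the input $\X$ is uniform on $\mathcal{C}_n$. A code sequence has rate $R$ if $R_n\to R$. It is reliable at $\snr$ if $\X$ can be decoded from $\Y(\snr)$ with error probability $P_e\to0$.
\end{dfn}

With $h_b$ denoting binary entropy, Fano's inequality gives
\begin{equation}\label{eq:fano}
(1-P_e)R_n-\tfrac1n h_b(P_e)\le I_n(\snr)\le R_n .
\end{equation}
Hence $I_n(\snr)\to R$ for a sequence of rate $R$ that is reliable at $\snr$.

\subsection{The Two-Observation Approach}

A random vector with a density and with second moment at most $n\sigma^2$ has differential entropy at most $\frac n2\log(2\pi e\sigma^2)$. Consequently, if $\W$ is independent of $\N$ and $\E\|\W\|^2\le nP$, then for $\delta\ge0$
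\begin{equation}\label{eq:maxent}
h(\sqrt\delta\,\W+\N)-h(\N)\le\tfrac n2\log(1+\delta P).
\end{equation}
The following consequence of \eqref{eq:maxent} carries the entire converse.

\begin{lem}\label{lem:step}
For every $n$, every input $\X$ and all $0\le s\le t$,
\begin{equation}\label{eq:step}
I_n(t)-I_n(s)\le\tfrac12\log\bigl(1+(t-s)\,m_n(s)\bigr).
\end{equation}
\end{lem}

\begin{IEEEproof}
We may assume that $\delta=t-s>0$. Let $\N'\sim\Nor(0,\Id)$ be independent of $(\X,\N)$, and set
\begin{equation}\label{eq:split}
\Y=\sqrt s\,\X+\N,\qquad \Z=\sqrt\delta\,\X+\N'.
\end{equation}
The combination $(\sqrt s\,\Y+\sqrt\delta\,\Z)/\sqrt t$ equals $\sqrt t\,\X$ plus independent standard Gaussian noise. The error $\W=\X-\E[\X\mid\Y]$ is independent of $\N'$, and $\E\|\W\|^2=n\,m_n(s)$. Therefore
\begin{align*}
nI_n(t)-nI_n(s)&\le I(\X;\Y,\Z)-I(\X;\Y)\\
&=h(\Z\mid\Y)-h(\N')\\
&\le h(\sqrt\delta\,\W+\N')-h(\N')\\
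&\le\tfrac n2\log\bigl(1+\delta\,m_n(s)\bigr).
\end{align*}
The first line is data processing and the second is the chain rule. In the third we subtract $\sqrt\delta\,\E[\X\mid\Y]$ from $\Z$ and then drop the conditioning. The last line is \eqref{eq:maxent}.
\end{IEEEproof}

For $b\ge0$ we abbreviate
\begin{equation}
g_b(\gamma)=\frac{b}{1+b\gamma},\qquad
L_b(s,t)=\frac12\log\frac{1+bt}{1+bs},
\end{equation}
and note the identity
\begin{equation}\label{eq:identity}
\tfrac12\log\bigl(1+(t-s)\,g_b(s)\bigr)=L_b(s,t).
\end{equation}
We shall also use the ordinary linear estimator. For $\W$ as in \eqref{eq:maxent}, its error is
\begin{equation}\label{eq:linear}
\W-\sqrt\delta\,g_P(\delta)\bigl(\sqrt\delta\,\W+\N\bigr)
=\frac{\W-\sqrt\delta\,P\N}{1+\delta P},
\end{equation}
which has second moment at most $n\,g_P(\delta)$.

\subsection{Superposition Coding}

\begin{dfn}\label{dfn:superposition}
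A Gaussian layer of power $P\ge0$ and rate $R\ge0$ is a list of $\lceil\exp(nR-2n^{2/3})\rceil$ independent $\Nor(0,P\Id)$ vectors. A Gaussian superposition code is obtained by drawing independent layers of total power $1$, forming all sums of one word from each layer, and keeping the sums $\bm{x}$ with $\|\bm{x}\|^2\le n$.
\end{dfn}

This is the construction of \cite{Cover} used in \cite{BS}, with two details made explicit. The term $2n^{2/3}$ provides the margin for reliable decoding, and the deletion enforces the power constraint on every codeword. Neither will affect the limiting rate. About a single layer we need only Shannon's random coding bound \cite{Shannon}.

\begin{lem}\label{lem:layer}
Fix $P,R,\gamma\ge0$ and $\sigma^2>0$ with $R\le\frac12\log(1+\gamma P/\sigma^2)$. Let $\bU$ be the word with a uniformly chosen index in a Gaussian layer of power $P$ and rate $R$. Let $\bm{S}\sim\Nor(0,\sigma^2\Id)$ be independent of the layer and the index. Then the index can be decoded from $\sqrt\gamma\,\bU+\bm{S}$ with an error probability whose average over the layer tends to zero.
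\end{lem}

The short proof is included in the Appendix.

\section{Problem Formulation}\label{sec:problem}

Fix $0\le\snr_0<\snr_1$ and $\beta\in[0,1]$. The problem is to maximize $\limsup_n I_n(\snr_1)$ over the code sequences that are reliable at $\snr_1$ and satisfy
\begin{equation}\label{eq:constraint}
\limsup_{n\to\infty}m_n(\snr_0)\le\frac{\beta}{1+\beta\snr_0}=g_\beta(\snr_0).
\end{equation}
In \cite{BS} the sequence $m_n(\gamma)$ is also required to converge for every $\gamma$. Our converse does not use this requirement, and our codes satisfy it, so both versions of the problem are covered.

\section{Single MMSE Constraint}\label{sec:single}

\subsection{Main Results}

\begin{thm}[{\cite[Theorem 3]{BS}}]\label{thm:main}
Let
\begin{equation}\label{eq:rate}
R^*=\frac12\log(1+\beta\snr_1)+\frac12\log\frac{1+\snr_0}{1+\beta\snr_0}.
\end{equation}
Every sequence of inputs that satisfies $\E\|\X\|^2\le n$ and \eqref{eq:constraint} has $\limsup_n I_n(\snr_1)\le R^*$. Moreover, there is a sequence of two-layer Gaussian superposition codes, with layer powers $1-\beta$ and $\beta$, that satisfies \eqref{eq:constraint}, is reliable at $\snr_1$, and has rate $\lim_n I_n(\snr_1)=R^*$.
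\end{thm}

The next theorem shows that all optimal codes have the same limiting MMSE. In particular, the codes of Theorem \ref{thm:main} meet the convergence requirement of \cite{BS}.

\begin{thm}[{\cite[Theorem 4]{BS}}]\label{thm:curve}
If a code sequence of rate $R^*$ is reliable at $\snr_1$ and satisfies \eqref{eq:constraint}, then
\begin{equation}
\lim_{n\to\infty}m_n(\gamma)=
\begin{cases}
1/(1+\gamma),&0\le\gamma<\snr_0,\\
\beta/(1+\beta\gamma),&\snr_0\le\gamma<\snr_1,\\
0,&\gamma\ge\snr_1.
\end{cases}
\end{equation}
On these three ranges $I_n(\gamma)$ tends to $L_1(0,\gamma)$, to $L_1(0,\snr_0)+L_\beta(\snr_0,\gamma)$ and to $R^*$, respectively.
\end{thm}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{IEEEproof}[Converse]
Apply Lemma \ref{lem:step} on $[0,\snr_0]$ and on $[\snr_0,\snr_1]$. Since $I_n(0)=0$ and $m_n(0)\le1$,
\begin{multline}\label{eq:converse}
I_n(\snr_1)\le\tfrac12\log(1+\snr_0)\\
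+\tfrac12\log\bigl(1+(\snr_1-\snr_0)\,m_n(\snr_0)\bigr).
\end{multline}
By \eqref{eq:constraint} and \eqref{eq:identity}, the upper limit of the right-hand side is at most $L_1(0,\snr_0)+L_\beta(\snr_0,\snr_1)=R^*$.
\end{IEEEproof}

\begin{IEEEproof}[Achievability]
Draw two layers, of powers $1-\beta$ and $\beta$ and of respective rates
\[
R_u=\frac12\log\frac{1+\snr_0}{1+\beta\snr_0},\qquad
R_v=\frac12\log(1+\beta\snr_1).
\]
Choose a pair of indices uniformly, and send the sum $\X=\bU+\bV$ of the two words. As long as we average over the layers, $\bU$, $\bV$ and $\N$ are independent and exactly white Gaussian.

\emph{Decoding.} Regard $\sqrt\gamma\,\bV+\N$ as noise. The rate permitted to the first layer by Lemma \ref{lem:layer} is then $\frac12\log\frac{1+\gamma}{1+\beta\gamma}$, which is at least $R_u$ for $\gamma\ge\snr_0$. So both receivers decode the first index with vanishing error probability. The receiver at $\snr_1$ subtracts the decoded word. Lemma \ref{lem:layer}, applied to $\sqrt{\snr_1}\,\bV+\N$, shows that it decodes the second index as well.

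\emph{Estimation.} The receiver at $\snr_0$ uses its decision $\hat{\bU}$ to form
\[
\hat{\X}=\hat{\bU}+\sqrt{\snr_0}\,g_\beta(\snr_0)\bigl(\Y(\snr_0)-\sqrt{\snr_0}\,\hat{\bU}\bigr).
\]
When $\hat{\bU}=\bU$, the error $\X-\hat{\X}$ coincides with the vector \eqref{eq:linear} for $\W=\bV$, $P=\beta$, $\delta=\snr_0$. That vector has i.i.d.\ $\Nor(0,g_\beta(\snr_0))$ entries. Let $F$ be the event that the receiver at $\snr_1$ errs or that
\[
\|\X-\hat{\X}\|^2>n\,g_\beta(\snr_0)+n^{2/3}.
\]
By Chebyshev's inequality and the union bound, $\Prob(F)\le\eta_n^2$ for some positive $\eta_n\to0$.

\emph{Fixing the code.} Let $G$ be the event $\|\X\|^2\le n$. Since $\X\sim\Nor(0,\Id)$, the central limit theorem gives $\Prob(G)\to\frac12$. Write $\Prob_c$ for probability given a realization $c$ of the layers. The average of $\Prob_c(G)-\Prob_c(F)/\eta_n$ is at least $\Prob(G)-\eta_n$. For large $n$, some $c$ therefore makes this difference at least $\frac13$, and then
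\[
\Prob_c(G)\ge\tfrac13,\qquad \Prob_c(F\mid G)\le\eta_n .
\]
We may take $c$ such that distinct index pairs have distinct sums, as this holds almost surely (a layer of power zero has one word here).

Under $\Prob_c(\cdot\mid G)$ the noise is unchanged, and $\X$ is uniform on the superposition code of Definition \ref{dfn:superposition}. This code keeps at least a third of the sums, so its rate tends to $R_u+R_v=R^*$. Its error probability at $\snr_1$ is at most $\eta_n$, so $I_n(\snr_1)\to R^*$ by \eqref{eq:fano}. Finally, project $\hat{\X}$ onto the ball $\|\bm{x}\|^2\le n$. This does not increase its distance from $\X$, and it caps the squared distance at $4n$. Hence
\[
m_n(\snr_0)\le g_\beta(\snr_0)+n^{-1/3}+4\eta_n ,
\]
which gives \eqref{eq:constraint}.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:curve}}

\begin{IEEEproof}
Return to the observations \eqref{eq:split}. The combination $(\sqrt\delta\,\Y-\sqrt s\,\Z)/\sqrt t$ is pure noise, independent of the pair formed by $\X$ and $(\sqrt s\,\Y+\sqrt\delta\,\Z)/\sqrt t$. The normalized MMSE of $\X$ given $(\Y,\Z)$ is therefore $m_n(t)$. Estimating $\W$ from $\sqrt\delta\,\W+\N'$ as in \eqref{eq:linear}, and adding $\E[\X\mid\Y]$, gives
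\begin{equation}\label{eq:mmsestep}
m_n(t)\le\frac{m_n(s)}{1+(t-s)\,m_n(s)},\qquad 0\le s\le t .
\end{equation}
(This is the single crossing bound, obtained essentially as in \cite{MMPE}.)

Now let $(s,t,b)$ be either $(0,\snr_0,1)$ or $(\snr_0,\snr_1,\beta)$. In both cases $\limsup_n m_n(s)\le g_b(s)$, so Lemma \ref{lem:step} gives $I_n(t)-I_n(s)\le L_b(s,t)+o(1)$. The two bounds add up to $R^*$, while the two increments add up to $I_n(\snr_1)\to R^*$. Thus each increment converges to its bound.

Fix $\gamma\in[s,t)$. By \eqref{eq:mmsestep}, $\limsup_n m_n(\gamma)\le g_b(\gamma)$. The argument just given can then be repeated with the intervals $[s,\gamma]$ and $[\gamma,t]$, whose bounds add up to $L_b(s,t)$. It yields
\begin{align*}
I_n(\gamma)-I_n(s)&\to L_b(s,\gamma),\\
I_n(t)-I_n(\gamma)&\to L_b(\gamma,t).
\end{align*}
The first limit determines $\lim_n I_n(\gamma)$. The second, together with \eqref{eq:identity} and Lemma \ref{lem:step} on $[\gamma,t]$, forces $\liminf_n m_n(\gamma)\ge g_b(\gamma)$.

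For $\gamma\ge\snr_1$, use the decoded codeword as an estimate to get $m_n(\gamma)\le m_n(\snr_1)\le4P_e\to0$. In this range $I_n(\snr_1)\le I_n(\gamma)\le R_n$, so $I_n(\gamma)\to R^*$.
\end{IEEEproof}

\section{Multi-MMSE Constraints}\label{sec:multi}

\subsection{Main Result}

Fix $0\le\snr_0<\dots<\snr_K$ and $1\ge\beta_0\ge\dots\ge\beta_{K-1}\ge0$, and impose
\begin{equation}\label{eq:constraints}
\limsup_{n\to\infty}m_n(\snr_i)\le g_{\beta_i}(\snr_i),\qquad 0\le i<K.
\end{equation}
Put $\snr_{-1}=0$, $\beta_{-1}=1$ and $\beta_K=0$. The power constraint then implies \eqref{eq:constraints} for $i=-1$ as well. Define
\[
r_j=\frac12\log\frac{1+\beta_{j-1}\snr_j}{1+\beta_j\snr_j},\qquad 0\le j\le K .
\]

\begin{thm}[{\cite[Theorems 5 and 6]{BS}}]\label{thm:multi}
Among code sequences that are reliable at $\snr_K$ and satisfy \eqref{eq:constraints}, the maximum of $\limsup_n I_n(\snr_K)$ is
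\begin{equation}\label{eq:multirate}
\sum_{i=-1}^{K-1}L_{\beta_i}(\snr_i,\snr_{i+1})=\sum_{j=0}^{K}r_j .
\end{equation}
It is attained by Gaussian superposition codes with $K+1$ layers. For every such sequence of rate \eqref{eq:multirate}, superposition or not, and for $\gamma\in[\snr_i,\snr_{i+1})$ with $-1\le i<K$,
\[
m_n(\gamma)\to g_{\beta_i}(\gamma),\quad
I_n(\gamma)-I_n(\snr_i)\to L_{\beta_i}(\snr_i,\gamma).
\]
The second limit also holds at $\gamma=\snr_{i+1}$. For $\gamma\ge\snr_K$, $m_n(\gamma)\to0$ and $I_n(\gamma)$ tends to \eqref{eq:multirate}. A further constraint $\limsup_n m_n(\gamma)\le g_b(\gamma)$ is redundant if $\gamma\ge\snr_i$ and $b\ge\beta_i$ for some $i<K$.
\end{thm}

\subsection{Proof of Theorem \ref{thm:multi}}

\begin{IEEEproof}
The two sums in \eqref{eq:multirate} agree after regrouping the logarithms. Summing Lemma \ref{lem:step} over the intervals $[\snr_i,\snr_{i+1}]$ gives the converse.

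For achievability, let layer $j$ have power $\beta_{j-1}-\beta_j$ and rate $r_j$. Suppose the earlier layers are removed and the later ones are regarded as noise. At SNR $\gamma$, Lemma \ref{lem:layer} then permits layer $j$ the rate $\frac12\log\frac{1+\beta_{j-1}\gamma}{1+\beta_j\gamma}$, which is at least $r_j$ for $\gamma\ge\snr_j$. So the receiver at $\snr_i$ decodes layers $0,\dots,i$ successively. The remaining words add up to an $\Nor(0,\beta_i\Id)$ vector, which it estimates by \eqref{eq:linear}. Let $F$ be the event that the receiver at $\snr_K$ errs, or that for some $i<K$ the squared error at $\snr_i$ exceeds $n\,g_{\beta_i}(\snr_i)+n^{2/3}$. Then $\Prob(F)\to0$, and the code is fixed exactly as in the proof of Theorem \ref{thm:main}.

The limits follow from the proof of Theorem \ref{thm:curve}, with $(s,t,b)$ ranging over the triples $(\snr_i,\snr_{i+1},\beta_i)$. The last assertion follows from \eqref{eq:mmsestep}.
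\end{IEEEproof}

\section{Finite Length Code}\label{sec:finite}

Inequality \eqref{eq:converse} holds for each $n$, so finite length needs no separate argument.

\begin{cor}[{\cite[Corollary 1]{BS}}]
A code of length $n$ and rate $R_n$, with error probability $P_e$ at $\snr_1$, satisfies for every $0\le\snr_0<\snr_1$
\[
m_n(\snr_0)\ge
\frac{e^{2(1-P_e)R_n-\frac2n h_b(P_e)}-(1+\snr_0)}{(1+\snr_0)(\snr_1-\snr_0)} .
\]
\end{cor}

\begin{IEEEproof}
Bound the left-hand side of \eqref{eq:converse} from below by \eqref{eq:fano}, and solve for $m_n(\snr_0)$.
\end{IEEEproof}

\section{Conclusions and Discussion}\label{sec:conclusions}

The theorems above are those of Bustin and Shamai, and our contribution is the proof. Inequality \eqref{eq:step} is not new as a statement either. It is what one obtains by inserting \eqref{eq:mmsestep} into the I-MMSE relationship $I_n'=m_n/2$ and integrating, as is done in \cite{BS}. Given that relationship, it also says that $e^{2I_n}$ lies below its tangent at $s$ for $t\ge s$, which follows from Costa's concavity of entropy power \cite{Costa}.

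Even with the shortcut of \cite{MMPE}, the earlier route has three stages. First the I-MMSE relationship is established, for instance from an infinitesimal split of the channel and a low-SNR expansion of the mutual information \cite{GSV}. Then the MMSE is bounded at every intermediate SNR. Finally the bound is integrated. Lemma \ref{lem:step} replaces all three stages by one split and the maximum entropy bound, which the earlier converse needs in any case at $\snr_0$.

On the achievability side, the problem asks only for an upper bound on the MMSE at one SNR, and a single estimator provides it. The argument of \cite{BS} computes the MMSE curve of a superposition code first, and appeals to the capacity region of the Gaussian broadcast channel to treat the private layer as Gaussian noise. Here that layer is exactly Gaussian under the ensemble average, and the curve comes afterwards, as a consequence of optimality.

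\appendix[Proof of Lemma \ref{lem:layer}]

\begin{IEEEproof}
We use the threshold argument of \cite{Shannon}. Put $\Y=\sqrt\gamma\,\bU+\bm{S}$, $C=\frac12\log(1+\gamma P/\sigma^2)$ and $\tau=nC-n^{2/3}$. Let $p(\cdot\mid\bm{u})$ and $p(\cdot)$ be the densities of $\Nor(\sqrt\gamma\,\bm{u},\sigma^2\Id)$ and $\Nor(0,(\gamma P+\sigma^2)\Id)$, and let
\[
\imath(\bm{u},\bm{y})=\log\frac{p(\bm{y}\mid\bm{u})}{p(\bm{y})}.
\]
The decoder outputs the first index whose word $\bm{u}$ has $\imath(\bm{u},\Y)>\tau$, or an arbitrary index if there is none.

For the transmitted word, $\imath(\bU,\Y)$ is a sum of $n$ i.i.d.\ terms with mean $C$ and finite variance. By Chebyshev's inequality it fails the test with probability $O(n^{-1/3})$. Any other word $\bU'$ is independent of $\Y$, so $\E\,e^{\imath(\bU',\Y)}=1$. By Markov's inequality it passes the test with probability at most $e^{-\tau}$. There are at most $\exp(nC-2n^{2/3})$ other words, so the error probability is at most $O(n^{-1/3})+\exp(-n^{2/3})$.
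\end{IEEEproof}

\end{document}
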